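\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}

\title[The canonical degree of product-quotient varieties]{A bound for the canonical degree of product-quotient varieties in every dimension}
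\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Varieties of general type, canonical map, finite group actions}
\subjclass[2020]{14J40, 14L30, 14H37, 20C15}

\begin{document}

\begin{abstract}
We prove that, in every dimension $n$, product-quotient varieties of general type with base point free canonical system have bounded canonical degree. This follows from an inequality $K^n\leq c(n)\,p_g$. For Gorenstein quotients the inequality still holds if the base locus has dimension at most one, and it can fail if the base locus is a surface.
\end{abstract}

\maketitle

\section*{Introduction}

We work with complex projective varieties of general type. When the canonical map is generically finite, we call its degree the \textit{canonical degree}.

A curve has canonical degree at most 2. For surfaces Beauville (\cite{Bea79}) proved the bound 36, which is attained (\cite{Rit22}). For Gorenstein minimal threefolds Hacon (\cite{Hac04}) proved the bound 576. Du and Gao lowered it to 360 (\cite{DG16}), and it drops to 72 when $p_g$ is large (\cite{Cai08,DH26}). Hacon also showed that there is no bound without the Gorenstein assumption.

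These bounds rest on an inequality $K^n\leq c\,p_g$, which in dimension $n=2,3$ comes from the Miyaoka-Yau inequality. For $n\geq 4$ this argument breaks down, and the question whether the canonical degree is bounded is raised in \cite{DGab} and \cite{FG19}. The closest earlier result valid in all dimensions is due to Du and Gao (\cite{DGab}), who found a bound for smooth varieties whose canonical map is an abelian covering of $\mathbb P^n$.

A main source of high canonical degrees is given by \textit{product-quotient} varieties. These are obtained by resolving the singularities of
\[X=(C_1\times\dots\times C_n)/G\,,\]
where the $C_i$ are smooth curves and $G$ is a finite group acting diagonally (see \cite{Cat00,FGP18,AFG25}). Among them are the surfaces of canonical degree 32 in \cite{GPR18}, and the threefolds of canonical degree 96 found by Frapporti and Glei\ss ner in \cite{FG19}. In both cases the canonical system is base point free.

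In this paper we prove that the canonical degree of such varieties is bounded in every dimension.

\begin{thm}[Theorem \ref{MainThm}]
For every $n$ there is a constant $c(n)$ with the following property. Let $W$ be a variety of general type with Gorenstein canonical singularities, birational to $X=(C_1\times\dots\times C_n)/G$. Assume one of the following conditions:
\begin{enumerate}
\item $|K_W|$ is base point free and there is a birational morphism $W\to X$;
\item $|K_W|$ is base point free and $G$ is abelian;
\item $W=X$ and the base locus of $|K_X|$ has dimension at most one.
\end{enumerate}
Then $K_W^n\leq c(n)\,p_g(W)$. In particular, if the canonical map of $W$ is generically finite, its degree is at most $(n+1)\,c(n)$.
\end{thm}

In (1) the group and the singularities of $X$ are arbitrary, and the canonical map need not be Galois. The proof also bounds the genera of the curves and the order of the group in terms of $n$ and $p_g$ (Remark \ref{finite}). The dimension of the base locus in (3) is optimal: adapting Hacon's examples, we give smooth fourfolds $X$ with $p_g=12$, two-dimensional base locus and arbitrarily high canonical degree.

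The idea of the proof is to write $p_g/K_X^n$ as the expectation of a product of $n$ non-negative random variables, one for each curve. The Chevalley-Weil formula describes each variable separately, but they are not independent, and their product may vanish almost everywhere. We show that the obstruction lies in normal subgroups which are close to being abelian. For these, a single suitable representation produces a positive proportion of suitable ones. This step is modelled on Lawrence's finiteness theorem for subgroups of a torus and on Hensley's bound for lattice polytopes with interior points (\cite{Law91,Hen83}, see also \cite{Bor00}). The single representation comes from a canonical form which does not vanish at a well chosen point. The choice of the point was suggested by the theorem of Popa and Schnell on zeros of one-forms (\cite{PS14}), although we do not use that theorem.

The constant $c(n)$ comes from a compactness argument and is not explicit. We do not treat actions which permute the factors, and we leave open whether $K^n\leq c(n)\,p_g$ holds for all smooth varieties with base point free canonical system.

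Section \ref{setup} contains the formula for $p_g/K_X^n$. In Section \ref{curves} we study one factor at a time, and in Section \ref{counting} we count representations. The main Theorem is proved in Section \ref{TCM}, and the fourfolds are constructed in Section \ref{fourfolds}.

\section{The set-up}\label{setup}

Let $Y:=C_1\times\dots\times C_n$ be a product of smooth projective curves, let $G\subset\prod\Aut(C_i)$ be a finite group, and let $\pi\colon Y\to X:=Y/G$ be the quotient map. We denote by $G_i$ the image of $G$ in $\Aut(C_i)$, and we regard $G$ and the $G_i$ as subgroups of
\[\Pi:=G_1\times\dots\times G_n\,.\]
The subgroup $N_i:=G\cap G_i$ is normal in $G_i$. Replacing $C_i$ by $C_i/N_i$ and $G$ by $G/\prod N_i$ does not change $X$, so we always assume that the realization is \textit{minimal}:
\begin{equation}\label{minimal}
G\cap G_i=\{1\}\qquad\text{for all } i\,.
\end{equation}
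Then $\pi$ is \'etale in codimension one and $K_Y=\pi^*K_X$. We only consider quotients whose resolutions are of general type, hence $g(C_i)\geq2$ for all $i$. Put
\[V_i:=H^0(C_i,K_{C_i})\,,\qquad \Delta_i:=\frac{2g(C_i)-2}{|G_i|}\,.\]
If $W$ has canonical singularities and is birational to $X$, then
\begin{equation}\label{invariants}
K_X^n=n!\,[\Pi:G]\,\Delta_1\cdots\Delta_n\,,\qquad
H^0(W,K_W)=H^0(X,K_X)=(V_1\otimes\dots\otimes V_n)^G\,.
\end{equation}

For a finite group $H$, let $\Irr(H)$ be the set of isomorphism classes of its irreducible representations. The \textit{Plancherel measure} gives to $\rho\in\Irr(H)$ the probability $(\dim\rho)^2/|H|$. This is the proportion of the regular representation occupied by its $\rho$-isotypic component. For $\rho\in\Irr(G_i)$ we define the normalized multiplicity
\begin{equation}\label{defmu}
\mu_i(\rho):=\frac{\dim\Hom_{G_i}(\rho,V_i)}{\Delta_i\,\dim\rho}\geq 0\,.
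\end{equation}
On $\Irr(\Pi)$ we use a different probability measure. For $\rho=\rho_1\otimes\dots\otimes\rho_n$ we let
\[\Prob(\rho):=\frac{\dim\rho\cdot\dim\rho^G}{[\Pi:G]}\]
be the proportion of the permutation representation $\mathbb C[\Pi/G]$ occupied by its $\rho$-isotypic component. We write $\Ex$ for expectations.

\begin{lemma}\label{expectation}
With respect to $\Prob$, each $\rho_i$ is distributed according to the Plancherel measure of $G_i$, and
\[\frac{p_g(X)}{K_X^n}=\frac1{n!}\,\Ex\big[\mu_1(\rho_1)\cdots\mu_n(\rho_n)\big]\,.\]
\end{lemma}

\begin{proof}
The group $G_i$ is normal in $\Pi$, so by \eqref{minimal} it acts freely on $\Pi/G$. Hence $\mathbb C[\Pi/G]$ restricts to a multiple of the regular representation of $G_i$, which is the first claim. The second one follows from \eqref{invariants}, since
\[p_g(X)=\sum_\rho\dim\rho^G\prod_i\dim\Hom_{G_i}(\rho_i,V_i)=[\Pi:G]\sum_\rho\Prob(\rho)\prod_i\Delta_i\,\mu_i(\rho_i)\,.\qedhere\]
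\end{proof}

\section{Sequences of curves}\label{curves}

In this section $G$ is a finite group acting faithfully on a single curve $C$ of genus at least 2. We define $V$, $\Delta$ and $\mu$ as above, and probabilities refer to the Plancherel measure of $G$.

Let $h$ be the genus of $C/G$. Choose points $x_1,\dots,x_r\in C$, one over each branch point. Let $m_j$ be the order of the stabilizer of $x_j$, and let $g_j$ be its generator which acts on the tangent space by $\exp(2\pi \mathrm i/m_j)$. By Hurwitz' formula
\[\Delta=2h-2+\sum_{j=1}^r\Big(1-\frac1{m_j}\Big)\,.\]
For a unitary matrix $M$ with eigenvalues $\exp(2\pi \mathrm i\theta_1),\dots,\exp(2\pi \mathrm i\theta_d)$, where $0\leq\theta_l<1$, we put
\[\alpha(M):=\frac{\theta_1+\dots+\theta_d}{d}\,.\]
The function $\alpha$ is lower semicontinuous, and it vanishes only at the identity. Letting $g$ act on $V$ by $(g^{-1})^*$, the Chevalley-Weil formula (\cite{CW34}) says that every non-zero representation $\sigma$ of $G$ satisfies
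\begin{equation}\label{CW}
\dim\Hom_G(\sigma,V)=\dim\sigma^G+\dim\sigma\cdot\Big(h-1+\sum_{j=1}^r\alpha(\sigma(g_j))\Big)\,.
\end{equation}

Let $\cl(g)$ be the size of the conjugacy class of $g\in G$. For $y=\sum y_g\,g\in\mathbb C[G]$ put $\tau_\rho(y):=\tr\rho(y)/\dim\rho$. The orthogonality relations for characters give
\begin{equation}\label{ortho}
\Ex|\tau_\rho(y)|^2=\sum_{\mathcal K}\frac1{|\mathcal K|}\Big|\sum_{g\in\mathcal K}y_g\Big|^2\leq\sum_g|y_g|^2\,,
\end{equation}
where $\mathcal K$ runs over the conjugacy classes. In particular $\Ex|\tau_\rho(g)|^2=1/\cl(g)$.

From now on we consider a \textit{sequence} of pairs $(C,G)$. We omit the index $k$ of the sequence from the notation; the words ``bounded'', ``constant'' and ``tends to'' refer to this index. We often discard finitely many terms.

\begin{lemma}\label{fourier}
Let $g\in G$ be a sequence of elements such that, for every $t\geq1$, the number $\cl(g^t)$ is either bounded or tends to infinity. Let $e$ be the least $t$ for which it is bounded, and $e=\infty$ if there is none. If $e$ is finite, it divides the order of $g$ for large $k$. Moreover
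\[\alpha(\rho(g))-\frac12\Big(1-\frac1e\Big)-\frac1e\,\alpha(\rho(g^e))\]
tends to $0$ in probability, where the terms containing $1/e$ are omitted if $e=\infty$.
\end{lemma}

\begin{proof}
The integers $t$ for which $\cl(g^t)$ is bounded form a subgroup of $\mathbb Z$, namely $e\mathbb Z$ if $e$ is finite and $\{0\}$ otherwise. Let $m$ be the order of $g$. If $e$ is finite, then $g^{\gcd(e,m)}$ is a power of $g^e$, so its class is bounded, and therefore $\gcd(e,m)=e$ for large $k$. If $e=\infty$, then $m\to\infty$.

The Fourier expansion of the function $a\mapsto a/m$ on $\{0,\dots,m-1\}$ gives
\[\alpha(\rho(g))=\sum_{-m/2<t\leq m/2}a_t\,\tau_\rho(g^t)\,,\qquad a_0=\frac{m-1}{2m}\,,\qquad a_t=\frac1{m(\exp(-2\pi \mathrm it/m)-1)}\quad(t\neq0)\,.\]
Note that $|a_t|\leq 1/(4|t|)$ for $t\neq0$. If $e$ is finite, we compare this with the same expansion for $g^e$, which has order $m/e$. We find that the terms with $e\mid t$ add up to
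\[\frac12\Big(1-\frac1e\Big)+\frac1e\,\alpha(\rho(g^e))\,.\]
If $e=\infty$, the term with $t=0$ tends to $1/2$.

It remains to estimate the other terms. Fix $T\geq 1$. By \eqref{ortho}, the sum of those with $|t|>T$ has $L^2$-norm at most $(8T)^{-1/2}$. Each of those with $|t|\leq T$ has $L^2$-norm at most $\cl(g^t)^{-1/2}$, which tends to $0$. Since $T$ is arbitrary, we are done.
\end{proof}

We are going to bound $\mu$ from below using only a bounded number of elements of $G$.

\begin{definition}\label{minorant}
A \textit{minorant} for the sequence $(C,G)$ is a function on representations of the form
\[f(\sigma)=\beta_0+\sum_{l=1}^a\beta_l\,\alpha(\sigma(u_l))\,,\]
where $a$, $\beta_0\in\mathbb R$ and $\beta_1,\dots,\beta_a>0$ are constant and $u_1,\dots,u_a\in G$, such that
\begin{itemize}
\item the element $\sum_{l=1}^a\beta_lu_l$ is central in $\mathbb C[G]$;
\item for every $\varepsilon>0$, the probability that $\mu(\rho)<f(\rho)-\varepsilon$ tends to $0$.
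\end{itemize}
\end{definition}

\begin{remark}\label{groupA}
Conjugation by $G$ permutes the set of the $u_l$, so they generate a normal subgroup $A$ whose centralizer has index at most $a!$ in $G$. In particular the centre of $A$ has index at most $a!$ in $A$, and $\cl(g)\leq a!$ for all $g\in A$.

The function $f$ is defined on the representations of $A$, and it is invariant under conjugation by $G$. By Clifford's theorem, $f(\rho)=f(\sigma)$ for every $\rho\in\Irr(G)$ and every irreducible constituent $\sigma$ of $\rho|_A$.
\end{remark}

\begin{proposition}\label{types}
Every sequence $(C,G)$ has a subsequence of one of the following types.
\begin{itemize}
\item[(I)] For every $\eta>0$ there is $c>0$ such that, for large $k$, the probability that $\mu(\rho)<c$ is at most $\eta$.
\item[(II)] There are a minorant $f$, a point $x\in C$ whose stabilizer $S$ has bounded order, and a subgroup $\{1\}\neq U\subset S$, such that $f(\rho)>0$ for every $\rho\in\Irr(G)$ which is non-trivial on $U$. Moreover, either $U=S$, or $\min\{\cl(g)\mid g\in S\setminus U\}$ tends to infinity.
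\item[(III)] There is a minorant $f$ such that $f(\rho)>0$ for every $\rho\in\Irr(G)$ which occurs in $V$.
\end{itemize}
\end{proposition}

\begin{proof}
We pass to subsequences without further mention, and we begin with an observation.

\smallskip
$(*)$ \textit{Assume that a minorant satisfies $f(\rho)\geq\beta\,\alpha(\rho(u))$ on $\Irr(G)$, where $\beta>0$ is constant and the order of $u\in G$ tends to infinity. Then the sequence is of type} (I).
\smallskip

Indeed, fix $0<\theta_0<1$. The expected proportion of eigenvalues $\exp(2\pi \mathrm i\theta)$ of $\rho(u)$ with $0\leq\theta<\theta_0$ is their proportion in the regular representation, which tends to $\theta_0$. By Markov's inequality, with probability at least $1-2\theta_0-o(1)$ half of the eigenvalues or more have $\theta\geq\theta_0$. In that event $f(\rho)\geq\beta\theta_0/2$, and $(*)$ follows.

We now distinguish three cases.

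\smallskip
\underline{Case $r<h$.} Then $h\geq2$ and $\Delta\leq3(h-1)$. By \eqref{CW} we have $\mu\geq1/3$, so the type is (I).

\smallskip
\underline{Case $r\geq h$, and either $h\geq1$ or $r\to\infty$.} Here $\Delta\leq3r$, and \eqref{CW} gives
\begin{equation}\label{manypoints}
\mu(\rho)\geq\frac1{3r}\sum_{j=1}^r\alpha(\rho(g_j))-o(1)\,,
\end{equation}
uniformly in $\rho$. For a conjugacy class $\mathcal K$, let $w(\mathcal K)$ be the proportion of indices $j$ with $g_j\in\mathcal K$.

Assume first that $\max_{\mathcal K}w(\mathcal K)/|\mathcal K|$ tends to $0$, and put $y:=\frac1r\sum g_j$. By \eqref{ortho},
\[\Ex|\tau_\rho(y)|^2=\sum_{\mathcal K}\frac{w(\mathcal K)^2}{|\mathcal K|}\longrightarrow0\,.\]
Since $2\pi\theta\geq1-\cos(2\pi\theta)$ for $\theta\geq 0$, we deduce from \eqref{manypoints} that
\[\mu(\rho)\geq\frac{1-\operatorname{Re}\tau_\rho(y)}{6\pi}-o(1)\,,\]
so the type is (I).

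Otherwise there are a constant $\kappa>0$ and a class $\mathcal K$ with $w(\mathcal K)\geq\kappa|\mathcal K|$. Then $|\mathcal K|$ is bounded, and we may assume it is constant. By \eqref{manypoints} the function
\[f(\sigma):=\frac\kappa3\sum_{u\in\mathcal K}\alpha(\sigma(u))\]
is a minorant. Choose $j$ with $g_j\in\mathcal K$. If $m_j\to\infty$, the type is (I) by $(*)$. If $m_j$ is bounded, the type is (II), with $x=x_j$ and $U=S=\langle g_j\rangle$.

\smallskip
\underline{Case $h=0$ and $r$ constant.} By a diagonal argument we may assume that Lemma \ref{fourier} applies to every $g_j$. Let $e_j$ be the corresponding number, put $v_j:=g_j^{e_j}$ if $e_j$ is finite, and assume that the $\cl(v_j)$ are constant. Define
\[\delta:=-2+\sum_{j=1}^r\Big(1-\frac1{e_j}\Big)\,,\qquad
f(\sigma):=\frac1r\Big(\frac\delta2+\sum_{e_j<\infty}\frac1{e_j\cl(v_j)}\sum_{u\sim v_j}\alpha(\sigma(u))\Big)\,,\]
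where $u$ runs over the conjugates of $v_j$. Since $\Delta\leq r$, formula \eqref{CW} and Lemma \ref{fourier} show that $f$ is a minorant.

If $\delta>0$, then $f\geq\delta/(2r)$ and the type is (I).

If $\delta=0$, then some $v_j$ is non-trivial. Indeed, otherwise $m_j=e_j$ whenever $e_j$ is finite, which gives the contradiction $\Delta\leq\delta=0$. We may assume that this index $j$ is constant. If the order of $v_j$ tends to infinity, the type is (I) by $(*)$. If it is bounded, the type is (II), with $x=x_j$, $S=\langle g_j\rangle$ and $U=\langle v_j\rangle$: the elements of $S\setminus U$ are powers $g_j^t$ with $t$ bounded and $e_j\nmid t$.

If $\delta<0$, we show that the type is (III). Let $A$ be the group of Remark \ref{groupA}, let $N:=[G:A]$, and let $e_j'$ be the order of $g_j$ in $G/A$. The elements of $A$ have bounded conjugacy classes. Hence $e_j'=e_j$ for large $k$ if $e_j$ is finite, and $e_j'\to\infty$ otherwise. Hurwitz' formula gives
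\[2g(C/A)-2=N\Big(-2+\sum_{j=1}^r\Big(1-\frac1{e_j'}\Big)\Big)\leq N\delta<0\,.\]
Therefore $C/A$ is rational and $N$ is bounded. It follows that all $e_j$ are finite and that $N\delta=-2$.

Let $\rho\in\Irr(G)$ occur in $V$. Then $\rho^A=0$, because $V^A=0$. The curve $C/A$ has $N/e_j$ points over the $j$-th branch point, and above each of them the distinguished generator of the stabilizer in $A$ is a $G$-conjugate of $v_j$. Applying \eqref{CW} to the action of $A$ on $C$, we obtain
\[0<\frac{\dim\Hom_A(\rho,V)}{\dim\rho}=-1+\sum_{j=1}^r\frac N{e_j}\,\alpha(\rho(v_j))=Nr\,f(\rho)\,.\qedhere\]
\end{proof}

\section{A counting lemma}\label{counting}

The next lemma turns one representation on which a minorant is positive into many on which it is bounded away from zero. We write $\mathbb T$ for the unit circle.

\begin{lemma}\label{many}
Let $F$ be a finitely generated group. Let $\Phi$ be a real function on the isomorphism classes of its non-zero finite dimensional unitary representations, such that $\lambda\mapsto\Phi(\sigma\otimes\lambda)$ is lower semicontinuous on $\Hom(F,\mathbb T)$ for every $\sigma$.

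Let $A_k$ be a sequence of finite quotients of $F$ whose centres have bounded index, and let $H_k\subset A_k$ be subgroups. Assume that each $\mathbb C[A_k/H_k]$ contains an irreducible representation $\sigma_k$ with $\Phi(\sigma_k)>0$.

Then there is $c>0$ such that, for infinitely many $k$, the representation $\mathbb C[A_k/H_k]$ contains at least $c\,[A_k:H_k]$ pairwise non-isomorphic irreducible representations on which $\Phi>c$.
\end{lemma}

\begin{proof}
The group $F$ has finitely many subgroups of any given finite index. Passing to a subsequence, we may therefore assume that the preimage $F_0$ of the centre of $A_k$ does not depend on $k$. All the $A_k$ are then quotients of $D:=F/[F,F_0]$. The subgroup $Z:=F_0/[F,F_0]$ is central, finitely generated and of finite index $N$ in $D$. By Schur's theorem the commutator subgroup $D'$ is finite.

Let $\Gamma_k\subset D$ be the preimage of $H_k$, let $L_k$ be its image in $M:=D/D'$, and let $\Lambda_k:=\Hom(M/L_k,\mathbb T)$. Thus $\Lambda_k$ is the group of one-dimensional characters of $A_k$ which are trivial on $H_k$, and
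\begin{equation}\label{sizeLambda}
|\Lambda_k|\geq\frac{[A_k:H_k]}{|D'|}\,.
\end{equation}
We will twist $\sigma_k$ by these characters.

Since $M$ is a finitely generated abelian group, there is a subgroup $L$ which is maximal among those contained in $L_k$ for infinitely many $k$. We keep only these indices $k$. Every $\Lambda_k$ is now contained in the compact abelian Lie group $\Lambda:=\Hom(M/L,\mathbb T)$. By maximality, an element of $M\setminus L$ belongs to $L_k$ for only finitely many $k$. Hence a non-trivial character of $\Lambda$ has average zero on every coset of $\Lambda_k$, for large $k$. By Weyl's criterion:
\begin{equation}\label{equi}
\text{any sequence of cosets $\chi_k\Lambda_k\subset\Lambda$ becomes equidistributed in $\Lambda$.}
\end{equation}

Next we show that, along a subsequence, the $\sigma_k$ are twists of a single representation. The group $Z$ acts on $\sigma_k$ by scalars, so $\dim\sigma_k\leq N$, and we may assume that $d:=\dim\sigma_k$ is constant. For $\gamma\in\Gamma_k$, the element $\gamma^N\in Z\cap\Gamma_k$ acts by a scalar and fixes a non-zero vector, so it acts trivially. Therefore $(\det\sigma_k)^N\in\Lambda_k\subset\Lambda$.

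Let $b$ be the number of connected components of $\Lambda$. The identity component of $\Lambda$ is divisible, so we can write
\[(\det\sigma_k)^{Nb}=\chi_k^{dNb}\,,\qquad\chi_k\in\Lambda\,.\]
Then $Z$ acts on $\sigma_k\otimes\chi_k^{-1}$ through a character $\psi$ of order dividing $dNb$. There are finitely many such $\psi$, and $\sigma_k\otimes\chi_k^{-1}$ is one of the finitely many constituents of $\Ind_Z^D\psi$. Passing to a subsequence, we get $\sigma_k\cong\sigma\otimes\chi_k$ for a fixed $\sigma$.

Fix an index $k_0$ of this subsequence and put $c_1:=\Phi(\sigma_{k_0})/2>0$. The set
\[\Omega:=\{\chi\in\Lambda\mid\Phi(\sigma\otimes\chi)>c_1\}\]
is open and non-empty, so it has positive Haar measure. By \eqref{equi} there is $c_2>0$ such that, for large $k$, at least $c_2|\Lambda_k|$ characters $\lambda\in\Lambda_k$ satisfy $\Phi(\sigma_k\otimes\lambda)>c_1$.

Each $\sigma_k\otimes\lambda$ has a non-zero $H_k$-invariant vector, so it occurs in $\mathbb C[A_k/H_k]$. If $\sigma_k\otimes\lambda\cong\sigma_k\otimes\lambda'$, then $\lambda/\lambda'$ is a constituent of $\sigma_k\otimes\sigma_k^*$, so each isomorphism class arises at most $d^2$ times. We conclude by \eqref{sizeLambda}.
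\end{proof}

\section{The Canonical Map}\label{TCM}

We return to the notation of Section \ref{setup} and consider a sequence of quotients $X=Y/G$ of fixed dimension $n$. By Proposition \ref{types}, after passing to a subsequence we can assign a type to each factor $(C_i,G_i)$. We denote by $f_i$, $x_i$, $S_i$, $U_i$ the corresponding data, and by $I$ the set of indices of type (II).

We call $\rho=\rho_1\otimes\dots\otimes\rho_n\in\Irr(\Pi)$ \textit{admissible} if
\begin{itemize}
\item $\rho^G\neq0$;
\item $\rho_i$ is non-trivial on $U_i$ for every $i$ of type (II);
\item $\rho_i$ occurs in $V_i$ for every $i$ of type (III).
\end{itemize}

\begin{proposition}\label{MainProp}
If there is an admissible representation for all large $k$, then $p_g(X)/K_X^n$ does not tend to $0$.
\end{proposition}

\begin{proof}
Let $J$ be the set of indices of type (II) or (III). For $i\in J$ let $A_i\subset G_i$ be the group attached to $f_i$ in Remark \ref{groupA}. Put
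\[A:=\prod_{i\in J}A_i\,,\qquad H:=G\cap A\,,\qquad\Phi:=\min_{i\in J}f_i\,,\]
with $\Phi:=1$ if $J$ is empty. The group $A$ is normal in $\Pi$ and its centre has bounded index. The elements $u_l$ which appear in the minorants present $A$ as a quotient of a fixed free group $F$. As a function on the representations of $F$, $\Phi$ does not depend on $k$. It is lower semicontinuous under twisting, because $\alpha$ is lower semicontinuous and the coefficients $\beta_l$, $l\geq1$, are positive.

By Remark \ref{groupA}, the function $\Phi$ on $\Irr(A)$ is invariant under conjugation by $\Pi$. For $\rho\in\Irr(\Pi)$, it takes the value $\min_{i\in J}f_i(\rho_i)$ on every irreducible constituent of $\rho|_A$. If $\rho$ is admissible, this value is positive, and one of the constituents has a non-zero $H$-invariant vector.

So Lemma \ref{many} applies. Along a subsequence, the irreducible representations of $A$ with $\Phi>c$ occupy a proportion at least $c$ of $\mathbb C[A/H]$, for some constant $c>0$. Since $A$ is normal in $\Pi$, the restriction of $\mathbb C[\Pi/G]$ to $A$ is a direct sum of $\Pi$-conjugates of $\mathbb C[A/H]$. Hence
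\[\Prob\big(f_i(\rho_i)>c\text{ for all }i\in J\big)\geq c\,.\]

By Lemma \ref{expectation} each $\rho_i$ follows the Plancherel measure. For $i\in J$, the probability that $\mu_i(\rho_i)<f_i(\rho_i)-c/2$ therefore tends to $0$. Furthermore there is $0<c'\leq c/2$ such that, for every $i$ of type (I) and for large $k$, the probability that $\mu_i(\rho_i)<c'$ is at most $c/(3n)$. Altogether, for large $k$ in the subsequence,
\[\Prob\big(\mu_i(\rho_i)\geq c'\text{ for all }i\big)\geq\frac c2\,.\]
Lemma \ref{expectation} now gives $p_g(X)/K_X^n\geq c\,(c')^n/(2\,n!)$.
\end{proof}

It remains to find an admissible representation. This is where the canonical system enters.

\begin{proposition}\label{gorenstein}
If $X$ is Gorenstein and the base locus of $|K_X|$ has dimension at most one, then there is an admissible representation.
\end{proposition}

\begin{proof}
Consider the subvariety of $Y$ and the subgroup of $\Pi$ given by
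\[Z:=\prod_{i\in I}\{x_i\}\times\prod_{i\notin I}C_i\,,\qquad R:=\prod_{i\in I}S_i\times\prod_{i\notin I}G_i\,.\]
We claim that $K_Y|_Z$ has a non-zero section which is invariant under $G\cap R$.

If $\dim Z\geq2$, then some $G$-invariant canonical form does not vanish identically on $Z$, and we restrict it. For the other cases, note that $K_X$ is Cartier and $K_Y=\pi^*K_X$. So the stabilizer in $G$ of any point of $Y$ acts trivially on the fibre of $K_Y$. This proves the claim if $Z$ is a point. If $Z$ is a curve, it shows that $K_Y|_Z$, which has degree $2g(Z)-2$, descends to a line bundle on $Z':=Z/(G\cap R)$. The degree of this line bundle is positive, and it is at least $2g(Z')-2$ by Hurwitz' formula. Hence it is at least $g(Z')$, and the claim follows from Riemann-Roch.

Let $\ell_i$ be the fibre of $K_{C_i}$ at $x_i$, which is a faithful character of $S_i$. By the claim and Mackey's formula, the representation
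\[\Ind_R^\Pi H^0(Z,K_Y|_Z)=\bigotimes_{i\in I}\Ind_{S_i}^{G_i}\ell_i\otimes\bigotimes_{i\notin I}V_i\]
has a non-zero $G$-invariant vector. Let $\rho$ be an irreducible constituent with $\rho^G\neq0$. For $i\notin I$, the representation $\rho_i$ occurs in $V_i$. For $i\in I$, the restriction of $\rho_i$ to $S_i$ contains $\ell_i$, so it is non-trivial on $U_i$.
\end{proof}

\begin{proposition}\label{free}
Assume that each $X$ in the sequence is birational to a variety $W$ with Gorenstein canonical singularities and base point free canonical system. Assume also that the birational map $W\dashrightarrow X$ is a morphism, or that $G$ is abelian. Then there is an admissible representation for all large $k$.
\end{proposition}

\begin{proof}
\underline{Step 1: choice of a point.} We show that, after replacing the triples $(x_i,S_i,U_i)$ by conjugates, there is $y=(y_1,\dots,y_n)\in Y$ with $y_i=x_i$ for $i\in I$ and such that
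\begin{equation}\label{goodpoint}
\text{if $g\in G$ fixes $y$, then its $i$-th component lies in $U_i$ for all $i\in I$.}
\end{equation}
Conjugating the triples does not change the notion of admissibility.

For $i\notin I$ choose $y_i$ with trivial stabilizer in $G_i$. For $i\in I$ put $y_i:=\gamma_ix_i$, where the $\gamma_i\in G_i$ are chosen independently and uniformly at random. An element of $G$ fixing $y$ has trivial components outside $I$, and components $\gamma_it_i\gamma_i^{-1}$ with $t_i\in S_i$ for $i\in I$.

Fix a tuple $(t_i)_{i\in I}$ with $t_j\notin U_j$ for some $j$. By \eqref{minimal}, once the $\gamma_i$ with $i\neq j$ are chosen, at most one conjugate of $t_j$ completes the other components to an element of $G$. So this tuple gives an element of $G$ with probability at most $1/\cl(t_j)$, which tends to $0$. The number of tuples is bounded, hence for large $k$ some choice of the $\gamma_i$ avoids all of them.

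\smallskip
\underline{Step 2: choice of a form.} Let $p\in W$ be a point such that $(y,p)$ lies in the closure of the graph of $Y\dashrightarrow W$. By \eqref{invariants}, the space $H^0(W,K_W)$ is the direct sum of the $G$-invariant parts of the $\Pi$-isotypic components of $V_1\otimes\dots\otimes V_n$. Since $p$ is not a base point, there are $\rho\in\Irr(\Pi)$ and a $G$-invariant form $s$ in the $\rho$-isotypic component such that $s$ generates $K_W$ at $p$.

Then $\rho^G\neq0$, and every $\rho_i$ occurs in $V_i$. To prove that $\rho$ is admissible, we assume that $\rho_i$ is trivial on $U_i$ for some $i\in I$ and derive a contradiction.

\smallskip
\underline{Step 3: a divisor through $p$.} Let $\varphi$ be a rational function on $C_i/G_i$ whose only zero is the image of $x_i$. We regard $\varphi$ as a rational function on $W$. On the graph it is regular and vanishes at $(y,p)$, so $1/\varphi$ is not regular at $p$. Since $W$ is normal, $\varphi$ vanishes along a prime divisor $D$ through $p$.

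Let $\nu$ be a divisorial valuation of $\mathbb C(Y)$ lying over $\ord_D$, with value group $\mathbb Z$. Let $T\subset G$ be its inertia group, whose order $e$ is the ramification index. The centre $Z$ of $\nu$ on $Y$ is pointwise fixed by $T$, and it projects to a point of $C_i$ in the orbit of $x_i$. Replacing $\nu$ by a $G$-conjugate, we may assume that
\[Z\subset Y_0:=\{x_i\}\times\prod_{j\neq i}C_j\,.\]

We can also arrange that the $i$-th component of every element of $T$ lies in $U_i$. If $G$ is abelian, this holds because all conjugacy classes have one element, so that $U_i=S_i$. If $W\to X$ is a morphism, it maps $p$ to $\pi(y)$ and $D$ onto $\pi(Z)$. We then choose the conjugate of $\nu$ so that $y\in Z$, which forces $Z\subset Y_0$, and we apply \eqref{goodpoint}.

\smallskip
\underline{Step 4: the order of $s$.} For a rational $n$-form $\omega$ on $Y$, let $\nu(\omega)$ be its order along the divisor defined by $\nu$ on a smooth birational model of $Y$. Since $s$ generates $K_W$ at the general point of $D$, the ramification formula gives
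\begin{equation}\label{orders}
\nu(s)=e-1\,.
\end{equation}

Let $z\in\mathbb C(C_i)$ be a local parameter at $x_i$ which is an eigenvector for $S_i$, and put $w:=z^{|U_i|}$. By Step 3 the function $w$ is $T$-invariant, so $\nu(w)$ is a positive multiple of $e$. By our assumption on $\rho_i$, the form $s$ is invariant under $U_i$ acting on the $i$-th factor alone. Hence $s$ vanishes along $Y_0$ to order at least $|U_i|-1\geq1$. In a neighbourhood of $Y_0$ we can thus write
\[s=w\,\omega\,,\]
where $\omega$ has at most a simple pole along $Y_0$ and no other pole.

If $\nu=\ord_{Y_0}$, then $e=1$, since $\pi$ is \'etale in codimension one, while $\nu(s)\geq1$. This contradicts \eqref{orders}. Otherwise $\nu$ is exceptional over $Y$. As $Y$ and $Y_0$ are smooth, the pair $(Y,Y_0)$ is canonical, so $\nu(\omega)\geq0$. Then $\nu(s)\geq\nu(w)\geq e$, which again contradicts \eqref{orders}.
\end{proof}

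We can now prove the main result.

\begin{theorem}\label{MainThm}
For every $n$ there is a constant $c(n)$ with the following property. Let $X=(C_1\times\dots\times C_n)/G$, with $G\subset\prod\Aut(C_i)$ finite. Let $W$ be a projective variety of general type with Gorenstein canonical singularities, birational to $X$. Assume one of the following conditions:
\begin{enumerate}
\item $|K_W|$ is base point free and there is a birational morphism $W\to X$;
\item $|K_W|$ is base point free and $G$ is abelian;
\item $W=X$ and the base locus of $|K_X|$ has dimension at most one.
\end{enumerate}
Then
\[K_W^n\leq K_X^n\leq c(n)\,p_g(W)\,.\]
If the canonical map of $W$ is generically finite, which is automatic in cases $(1)$ and $(2)$, its degree is at most $(n+1)\,c(n)$.
\end{theorem}

\begin{proof}
Passing to the minimal realization preserves the assumptions. In all three cases $K_W$ is nef, and $K_X$ is ample. Pluricanonical forms on $W$ pull back to $G$-invariant pluricanonical forms on $Y$, so $K_W^n\leq K_X^n$.

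If there were no constant $c(n)$, we would have a sequence of such varieties with $p_g(X)/K_X^n\to0$. We may assume that they all satisfy the same condition, and that each factor has one of the three types. By Proposition \ref{gorenstein} or \ref{free} there is an admissible representation for all large $k$. This contradicts Proposition \ref{MainProp}.

Finally, assume that the canonical map $\varphi_{K_W}$ is generically finite, and write $p_g:=p_g(W)\geq n+1$. The image of $\varphi_{K_W}$ is a non-degenerate $n$-fold in $\mathbb P^{p_g-1}$, so its degree is at least $p_g-n$. Since $K_W$ is nef,
\[\deg\varphi_{K_W}\leq\frac{K_W^n}{p_g-n}\leq c(n)\,\frac{p_g}{p_g-n}\leq(n+1)\,c(n)\,.\qedhere\]
\end{proof}

\begin{remark}\label{finite}
1) In the minimal realization we have $|G_i|\leq[\Pi:G]$, and $\Delta_i\geq1/42$ by Hurwitz' bound. Under the assumptions of Theorem \ref{MainThm}, formula \eqref{invariants} therefore gives
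\[2g(C_i)-2=|G_i|\,\Delta_i\leq\frac{42^{n-1}\,c(n)}{n!}\,p_g(W)\,.\]
So for given $n$ and $p_g$ only finitely many genera and groups occur, and the quotients $X$ belong to finitely many families.

2) The bounds have to grow with $n$. Products of curves of large genus show that $c(n)\geq2^n\,n!$, and a product of $m$ threefolds from \cite{FG19} has dimension $3m$ and canonical degree $96^m$.
\end{remark}

\section{A family of fourfolds}\label{fourfolds}

We show that condition (3) cannot be weakened to allow a surface in the base locus. As in Hacon's examples (\cite{Hac04}, cf.\ \cite{EL97}), we use \'etale coverings which create no new canonical forms. The last two factors below form one of the surfaces with $p_g=0$ of \cite{BC04}.

Choose distinct numbers $p_0,p_0',p_1,p_2,p_3$, and quadratic polynomials $q_1,q_2,q_3$ with six distinct roots. Let $C_3$ and $C_4$ be the smooth curves of genus 3 and 5 defined by
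\[C_3\colon\ \xi_a^2=(x-p_0)(x-p_0')(x-p_b)(x-p_c)\,,\qquad C_4\colon\ \eta_a^2=q_a(y)\,,\]
where $a=1,2,3$ and $\{a,b,c\}=\{1,2,3\}$. The group $Q:=(\mathbb Z_2)^3$ acts on both curves, its $a$-th generator changing the signs of $\xi_a$ and $\eta_a$. A non-trivial element with fixed points on $C_3$ changes two or three signs, and one with fixed points on $C_4$ changes exactly one. So $Q$ acts freely on $C_3\times C_4$. Let $\epsilon\colon Q\to\mathbb Z_2$ be the product of the three sign characters.

Let $E$ be an elliptic curve, $B\to E$ a double covering branched in four points, and $E'\to E$ a cyclic \'etale covering of degree $d$. The curve
\[C_1=C_2:=B\times_EE'\]
has genus $2d+1$ and carries an action of $\mathbb Z_2\times\mathbb Z_d$. We let $G:=Q\times\mathbb Z_d$ act on $C_1$ and $C_2$ through $\epsilon\times\mathrm{id}$, and on $C_3$ and $C_4$ through $Q$. This action on the product is free, so
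\[X_d:=(C_1\times C_2\times C_3\times C_4)/G\]
is smooth with ample canonical class.

\begin{proposition}\label{example}
The fourfold $X_d$ has $p_g=12$ and $K^4=1536\,d$. The base locus of its canonical system has dimension two, and its canonical map is generically finite of degree divisible by $d$.
\end{proposition}

\begin{proof}
We have $K^4=4!\cdot4d\cdot4d\cdot4\cdot8/(8d)=1536\,d$. Moreover
\[V_3=\Big\langle\frac{dx}{\xi_a}\Big\rangle_{a}\,,\qquad V_4=\Big\langle\frac{dy}{\eta_b\eta_c}\Big\rangle_{b\neq c}\oplus\Big\langle\frac{dy}{\eta_1\eta_2\eta_3},\ \frac{y\,dy}{\eta_1\eta_2\eta_3}\Big\rangle\,.\]
Hence $V_3\otimes V_4$ has no non-zero $Q$-invariants, and its $\epsilon$-eigenspace has the basis
\[\omega_a:=\frac{dx\wedge dy}{\xi_a\eta_b\eta_c}\,,\qquad a=1,2,3\,.\]
The form $\omega_a$ vanishes exactly where $x=p_a$ or $q_a(y)=0$, so the three forms have no common zeros. The map
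\[(\omega_1^2:\omega_2^2:\omega_3^2)=\big((x-p_1)q_1(y):(x-p_2)q_2(y):(x-p_3)q_3(y)\big)\]
dominates $\mathbb P^2$, because for general fixed $y$ its image is a line, and this line varies with $y$.

The $\mathbb Z_2$-invariant part of $V_1=V_2$ is spanned by the pull-back $\zeta$ of a non-zero one-form on $E$. The $\mathbb Z_d$-invariants in the anti-invariant part have a basis $\vartheta_1,\vartheta_2$ pulled back from $B$. These two forms correspond to a basis of sections of a line bundle of degree 2 on $E$, so they have no common zeros and their ratio is not constant. We conclude that $H^0(X_d,K_{X_d})$ has the basis
\[\zeta\otimes\vartheta_l\otimes\omega_a\,,\qquad\vartheta_l\otimes\zeta\otimes\omega_a\qquad(l=1,2,\ \ a=1,2,3)\,.\]
These 12 forms vanish simultaneously exactly where $\zeta$ vanishes on both $C_1$ and $C_2$, which is a finite union of copies of $C_3\times C_4$. Their ratios include $\vartheta_1/\vartheta_2$ on $C_1$ and on $C_2$, as well as the ratios of the $\omega_a$, so the canonical map is generically finite. Finally, all the forms are pulled back from $X_1$, so the canonical map factors through the covering $X_d\to X_1$ of degree $d$.
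\end{proof}

\end{document}
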